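# Uniqueness, nondegeneracy and sharp asymptotics of orthogonal domain walls in both singular limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buffoni, Haragus and Iooss obtained a heteroclinic orbit of the amplitude equations for orthogonal domain walls by minimizing an energy. We prove that the minimizer is unique up to translation, nondegenerate and analytic in the parameters in two regimes: every $g>1$ with $\varepsilon$ small, and every $\varepsilon>0$ with $g$ close to $1$. In both regimes we determine the corner layer, two terms of the energy, and the order of the spectral gap.

## 1. Introduction

The system studied in [1] is
$$A_0''''=A_0(1-A_0^2-gB_0^2),\qquad B_0''=\varepsilon^2B_0(gA_0^2+B_0^2-1),\qquad \varepsilon>0,\ g>1.$$
With $\mu=\varepsilon^4$ and $(A_0,B_0)(x)=(A,B)(\varepsilon x)$, it becomes
$$\mu A''''=A(1-A^2-gB^2),\qquad B''=B(gA^2+B^2-1).\tag{1}$$
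This is the Euler–Lagrange system of
$$J(A,B)=\int_{\mathbb R}\Big(\frac\mu2A''^2+\frac12B'^2+\frac14(A^2+B^2-1)^2+\frac{g-1}2A^2B^2\Big)dx .$$
Let $X$ be the set of real pairs in $H^2_{loc}\times H^1_{loc}$ that tend to $(1,0)$ at $-\infty$ and to $(0,1)$ at $+\infty$. Put $m=\inf_XJ$. A **wall** is a solution of (1) in $X$ with $B\ge0$. It is **minimal** if $J=m$.

### 1.1. Previous results

Buffoni, Haragus and Iooss [1, Theorem 1 and Section 3] proved that a minimal wall exists for all $\mu>0$ and $g>1$. They also proved that $\sup|A^2+B^2-1|\to0$ as $g\to1$ with $\mu$ fixed. Their existence theorem is the only non-textbook result used in our proofs.

The strongest later result I know is due to Iooss [2, Theorem 1]. For $10/9\le g\le2$ and small $\varepsilon$, except possibly for finitely many $g$, the stable and unstable manifolds intersect transversally. The resulting orbit is locally unique, analytic in the parameters, and satisfies $B'>0$. He also obtains estimates on it, including $A=O(\varepsilon^{2/5})$ in the corner layer, and applies them to convection in [3].

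For rigid plates, the condition $g\le2$ excludes Prandtl numbers below about $0.53$. The case of $g$ close to $1$ is explicitly left open in [2, §1.2].

The corner equation $u''''+u(u^2+s)=0$ goes back to the formal analysis of Manneville and Pomeau [4]. It also appears in [2] and in work of Buffoni cited there. I claim no novelty for this equation or for the existence of a solution to it.

### 1.2. New results

Write $t_\pm=\max(\pm t,0)$, $\delta=\sqrt{g-1}$ and $\beta=\sqrt{2/(g+1)}$. We consider two regimes, each with a length $\ell$ and an energy unit $N$.

**Regime I.** Here $g$ lies in an arbitrary compact subset of $(1,\infty)$ and $\mu\to0$. Put
$$c=\sqrt{2/g}\,(g-1),\qquad \ell=(\mu/c)^{1/5},\qquad N=c^2\ell^3=c^{7/5}\varepsilon^{12/5}.$$

**Regime II.** Here $\mu$ lies in an arbitrary compact subset of $(0,\infty)$ and $g\to1$. Put
$$\ell=(\mu/\delta^2)^{1/4},\qquad \eta=\delta\ell,\qquad N=\delta\eta^3=\varepsilon^3(g-1)^{5/4}.$$

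All estimates are uniform on the chosen compact set. Let $L$ be the Hessian of $J$ at a minimal wall. It is a nonnegative self-adjoint operator on $L^2\times L^2$ with domain $H^4\times H^2$.

**Theorem 1.** *In either regime there is $\gamma>0$ such that the following hold once the small parameter is small enough.*

*(a) Up to translation there is exactly one wall with $J\le m+\gamma N$. In particular the minimizer of $J$ on $X$ is unique up to translation.*

*(b) The kernel of $L$ is spanned by $(A',B')$. Equivalently, the stable and unstable manifolds meet transversally along the wall, within the level set of the Hamiltonian. The gap $\Lambda=\inf(\operatorname{spec}L\setminus\{0\})$ satisfies $\Lambda\asymp\varepsilon^{4/5}$ in Regime I and $\Lambda\asymp g-1$ in Regime II.*

*(c) Locally, suitable translates of the minimal wall depend real-analytically on $(\mu,g)$, with increments in $H^4\times H^2$.*

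To state the asymptotics, define the $C^{1,1}$ function
$$f(b)=\begin{cases}\delta b\sqrt{1-b^2/\beta^2},&0\le b\le g^{-1/2},\\ (1-b^2)/\sqrt2,&g^{-1/2}\le b\le1,\end{cases}\qquad\text{and}\qquad m_0=\int_0^1f .$$
The singular wall for $\mu=0$, described in [1], is given by
$$B_*'=f(B_*),\qquad B_*(0)=g^{-1/2},\qquad t_*=gB_*^2-1,\qquad A_*=\sqrt{(t_*)_-}.$$
Put $F(t,u)=\frac14(u^2-t_-)^2+\frac12t_+u^2$, and introduce two parameter-free energies:
$$E_1(u)=\int_{\mathbb R}\Big(\frac12u''^2+F(s,u)\Big)ds,\qquad E_2(u)=\frac12\int_{\mathbb R}\big(u''^2+u^2(1+u')^2\big)ds .$$
Let $e_1$ be the infimum of $E_1$ on $H^2_{loc}$. Let $e_2$ be the infimum of $E_2$ on
$$\mathcal U=\{u\in H^2_{loc}:\ u''\in L^2(\mathbb R),\ u\in L^2(0,\infty),\ u(s)+s\text{ has a finite limit at }-\infty\}.$$
We show that $E_1$ has a unique minimizer $U_1$ with $U_1(0)>0$, and that $E_2$ has a unique minimizer $U_2$ with $U_2(s)+s\to0$ at $-\infty$. In particular $e_1,e_2>0$.

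**Theorem 2 (Regime I).** *Normalize the minimal wall by $B(0)=g^{-1/2}$. For small $\varepsilon$ one has $B'>0$ on $\mathbb R$, and*
$$m=m_0+(e_1+o(1))N,\qquad \|A-A_*\|_\infty\asymp\varepsilon^{2/5},\qquad \|B-B_*\|_\infty=O(\varepsilon^{6/5}).$$
*Moreover $A(\ell s)/\sqrt{c\ell}\to U_1(s)$ in $C^1_{loc}$.*

**Theorem 3 (Regime II).** *Normalize the minimal wall by $B(-1/\delta)=\beta\operatorname{sech}1$. Then $B(x)-\operatorname{sech}(\delta x_-)\to0$ uniformly, $A(\ell s)/\eta\to U_2(s)$ in $C^1_{loc}$, and*
$$m=\frac\delta3+(e_2+o(1))N,\qquad \sup_{\mathbb R}|A^2+B^2-1|=(K+o(1))(g-1).$$
*The constant $K=\frac12\|(U_2^2)''\|_\infty$ lies in $(1,\infty)$ and does not depend on $\varepsilon$.*

The last formula is the sharp form of item 3 of [1, Theorem 1]. The next result shows that the monotonicity of $B$ fails in Regime II. Thus $B$ cannot serve there as a coordinate along the orbit, as it does in [2].

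**Proposition 4.** *If $\varepsilon^4>(10+4\sqrt6)(g-1)$, then on every wall $B'$ changes sign infinitely often.*

I do not prove uniqueness outside the two regimes or among walls of large energy. I also make no claim about persistence in the full hydrodynamic problem.

The proofs use the Bogomolny–Modica–Mortola completion of squares, the Birman–Schwinger principle with Schur's test, and a cut-and-paste argument of the kind used for fourth-order minimizers in [5]. The inequality $3U_1^2+s>0$ below is a fourth-order analogue of a property of the Hastings–McLeod solution used in [6].

## 2. Preliminaries

Unlabelled norms are $L^2(\mathbb R)$ norms.

Both end states are hyperbolic, so walls converge to them exponentially, with all derivatives. The maximum principle gives $0<B<1$ on every wall. Every minimizer is a wall: $(A,|B|)$ is also a minimizer, hence a wall, so $B$ has no zero. The essential spectrum of $L$ is $[\min(2,g-1),\infty)$.

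The potential in $J$ equals $\frac12f(B)^2+F(gB^2-1,A)$. Hence, for pairs in $X$ with $0\le B\le1$,
$$J=m_0+\int\Big(\frac\mu2A''^2+\frac12(B'-f(B))^2+F(gB^2-1,A)\Big)dx.\tag{2}$$

With $W=A^2+gB^2-1$, system (1) reads
$$\mu A''''+WA=0,\qquad B''=(gW+\delta^2)B-\delta^2(g+1)B^3.$$
Given two walls $(A_i,B_i)$, $i=1,2$, denote averages over $i$ by a bar, and put $\Sigma=B_1^2+B_1B_2+B_2^2$. Define
$$Q(a,b)=\int\Big(\mu a''^2+\bar Wa^2+b'^2+\big(g\bar W+\delta^2-\delta^2(g+1)\Sigma\big)b^2+2(\bar Aa+g\bar Bb)^2\Big)dx.$$
Subtracting the equations of the two walls and testing with their difference gives
$$Q(A_1-A_2,B_1-B_2)=0.\tag{3}$$
If the two walls coincide, $Q$ is the Hessian form of $J$. So a single coercivity estimate for $Q$ will give both uniqueness and nondegeneracy.

An **admissible sequence** consists of parameters in one of the regimes, with the small parameter tending to $0$, together with walls that satisfy $J\le m+o(N)$ and are normalized as in Theorem 2 or 3. We omit the index and pass freely to subsequences. In particular, the other parameter may be assumed to converge. The limits we find are unique, so statements proved along such subsequences imply the uniform statements above.

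**Lemma 5.** *Let $I$ be a unit interval and $k\ge0$ a constant. If $\|u''\|_{L^2(I)}+\||u|-k\|_{L^2(I)}\le M$, then $|u'|+||u|-k|\le CM$ on $I$, with $C$ absolute.*

*Proof.* There is an affine function $l$ with $u-l=O(M)$ in $C^1(I)$. On one half of $I$, $l$ has constant sign. For that sign, the affine function $\pm l-k$ is $O(M)$ in $L^2$ of that half, hence in $C^1(I)$. ∎

## 3. The two limit problems

### 3.1. The energy $E_1$

**Lemma 6.** *The minimizers of $E_1$ are $\pm U_1$, where $U_1>0$ on $(-\infty,0]$ and*
$$3U_1(s)^2+s>0\quad\text{for all }s\in\mathbb R.$$
*Moreover, $e_1$ is also the infimum over functions equal to $\sqrt{s_-}$ outside a compact set.*

*Proof.* **Upper bound.** Take $u=\sqrt{-s}$ on $(-\infty,-1]$, $u=(1-s)/2$ on $[-1,0]$, $u=(2-s)^2/8$ on $[0,2]$, and $u=0$ afterwards. This gives
$$e_1\le\frac5{64}+\frac1{320}+\frac1{288}+\frac1{60}=\frac{73}{720}<0.102 .$$

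**Claim.** If $E_1(u)\le0.102$, then $u(-\tau)^2>\tau/3$ for every $\tau\ge0$.

Put $D=\frac12\|u''\|^2+\frac12\int_0^\infty su^2$. For $\psi(s)=1-4(s/3)^3+3(s/3)^4$, integration by parts gives $u'(0)=\int_0^3(\psi''u-\psi u'')$. Also
$$\int_0^3\Big(\psi^2+\frac{\psi''^2}s\Big)ds=\frac{51}{35}+\frac49<2.$$
Therefore $u'(0)^2\le2\int_0^\infty(u''^2+su^2)$. For $h\ge0$,
$$d(h):=u(-\tau-h)-u(-\tau)=-hu'(0)+\int_{-\tau-h}^0\min(h,s+\tau+h)\,u''(s)\,ds .$$
By Cauchy–Schwarz, $d(h)^2\le2Dh^2(2+\tau+h/3)$. So the mean of $d^2$ over $[0,H]$ is at most $\frac23DH^2(2+\tau+H/4)$.

Let $y$ be the mean of $\tau+h-u(-\tau-h)^2$ over $h\in[0,H]$. Then
$$E_1(u)\ge D+Hy^2/4.$$
Suppose that $u(-\tau)^2\le\tau/3$.

If $\tau\le\frac12$, take $H=\frac43$ and use $u(-\tau-h)^2\le\tau+\frac32d^2$. Then $y\ge\frac23-\frac{136}{27}D$, so
$$E_1(u)\ge\frac{27}{136}\Big(\frac23-y\Big)+\frac{y^2}3\ge\frac9{68}-\frac34\Big(\frac{27}{136}\Big)^2>0.1027 .$$

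If $\tau\ge\frac12$, take $H=1$ and use $u(-\tau-h)^2\le\frac\tau2+3d^2$. Since $D<\frac14$,
$$y\ge\frac{\tau+1}2-2D\Big(\frac94+\tau\Big)\ge\frac34-\frac{11}2D.$$
Thus $E_1(u)\ge\frac2{11}(\frac34-y)+\frac{y^2}4\ge\frac{25}{242}>0.103$. Both cases are contradictory, and the claim follows.

**Conclusion.** A minimizer exists by weak compactness in $H^2_{loc}$ and lower semicontinuity. By the claim, after a change of sign it satisfies $u>\sqrt{-s/3}$ on $(-\infty,0]$. The finite-energy functions with this property form a convex set. On this set $E_1$ is strictly convex, because $\partial_u^2F=3u^2+s>0$. This proves uniqueness and the inequality.

Finally, let $E_1(u)\le0.102$ with $u>0$ on $(-\infty,0]$. The function $r=u-\sqrt{s_-}$ satisfies $|s|r^2\le4F(s,u)$, so $r\in H^2(\{|s|>1\})$. Cutting off $r$ far away does not increase $F$, and changes $\|u''\|$ arbitrarily little. ∎

### 3.2. The energy $E_2$

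The existence of a minimizer of $E_2$ is obtained in Section 5. Here we establish its properties.

**Lemma 7.** *Let $u$ minimize $E_2$ on $\mathcal U$, and put $\omega=1-\frac12(u^2)''$. Then $u''''+\omega u=0$ and $\omega(+\infty)=1$. The functions $u'+1,u'',u''',\omega$ decay exponentially at $-\infty$. There is $s_1$ such that*
$$u>0\ \text{ and }\ \omega\le0\ \text{ on }(-\infty,s_1],\qquad \omega>0\ \text{ on }(s_1,\infty),$$
*and $\omega$ takes negative values.*

*Proof.* **Step 1: identities and bounds.** The Euler–Lagrange equation is $u''''+\omega u=0$, so $u$ is analytic. Since $u\in H^2(0,\infty)$, the equation gives $u\in H^4(0,\infty)$. Hence $\omega(+\infty)=1$, and the first integral vanishes:
$$2u'u'''-u''^2+u^2(1-u'^2)=0.\tag{4}$$

Take the test function equal to $-s$ for $s\le-k$, to $(k-s)^2/(4k)$ for $|s|\le k$, and to $0$ for $s\ge k$. Its energy is $\frac1{4k}+\frac{k^3}{105}$, which is less than $\frac15$ for $k=\frac74$. Minimality under the scaling $u\mapsto ku(\cdot/k)$ gives $\|u''\|^2=3\|u(1+u')\|^2$. Therefore
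$$\|u''\|^2<\tfrac3{10},\qquad\|u(1+u')\|^2<\tfrac1{10}.\tag{5}$$

**Step 2: the first monotone piece.** Put $p=-u'$. Interpolation gives $p\to1$ at $-\infty$. Let $(-\infty,s_c)$ be the maximal such interval on which $p>0$. By (4), $y=\sqrt p$ satisfies
$$y''=\frac{u^2(y^4-1)}{4y^3},\qquad y(-\infty)=1,\qquad y(s_c-)=0.$$
Since $y$ is convex where $y>1$, we have $y\le1$. So $y$ is concave and nonincreasing, and $s_c<\infty$. If $y'$ vanished at some point, then $u$ would be affine to the left of it, hence everywhere, which is impossible. Thus
$$0<p<1,\qquad u''>0\qquad\text{on }(-\infty,s_c).$$
Also $(1-y)''=k(s)(1-y)$ with $k(s)\sim s^2$ at $-\infty$. This gives the stated exponential decay.

We claim that $u(s_c)<0$. If $u(s_c)=0$, replacing $u$ by $0$ on $[s_c,\infty)$ lowers the energy.

If $u(s_c)>0$, then (4) gives $u''(s_c)>0$. So $u$ has a later maximum at a point $s_d$, with $\theta=u(s_c)/u(s_d)<1$. The energy on $[s_c,\infty)$ equals
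$$\frac12\int_{s_c}^\infty(u''^2+u^2u'^2+u^2)-\frac13u(s_c)^3.$$
It decreases if this tail is replaced by $\theta u(\cdot+s_d-s_c)$, which has the same value and slope at $s_c$. This proves the claim. Hence $u$ has a first zero $s_0<s_c$.

**Step 3: $\omega>0$ on $[s_0,\infty)$.** In this step norms are taken on $(s_0,\infty)$. Since $u(s_0)=0$, (5) gives $\|u\|^2<\frac1{10}$ and $\|u'\|^2\le\|u\|\|u''\|<\sqrt{0.03}$. Hence on $[s_0,\infty)$,
$$u^2\le\|u\|\|u'\|<\tfrac14,\qquad u'^2\le2\|u'\|\|u''\|<\tfrac12 .$$
Let $|u''|$ attain its maximum over $\mathbb R$ at $\sigma$. By (4), $|u''(\sigma)|\le|u(\sigma)|$. If $\sigma\ge s_0$, this is less than $1$. If $\sigma<s_0$, then $u''(\sigma)>0$ and $u''''(\sigma)\le0$, so $\omega(\sigma)\ge0$. In that case $u''^2\le uu''\le1$ at $\sigma$.

So $|u''|\le1$ everywhere, and $\omega=1-u'^2-uu''>0$ on $[s_0,\infty)$.

**Step 4: one sign change.** We cannot have $\omega\ge0$ on a left half-line. Otherwise $u''''\le0$ near $-\infty$, and two integrations give $u''\le0$ there. So $\omega$ takes negative values. Let $s_1<s_0$ be its last zero.

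Suppose that $\omega$ is positive somewhere to the left of $s_1$. Then $\{\omega>0\}$ has a bounded component $(\alpha_1,\alpha_2)$ with $\alpha_2\le s_1$. Differentiating $\omega$ and using (4) gives
$$2p\,\omega'=u''\Theta-(u''+u^3)\omega,\qquad\Theta:=1+5p^2-u^4 .$$
Hence $\Theta(\alpha_1)\ge0\ge\Theta(\alpha_2)$.

Consider any zero of $\Theta$ in $[\alpha_1,\alpha_2]$. At this point $u\ge1$. Also $p>\frac12$ there. Otherwise $p\le\frac12$ from this point to $s_0$, and on that interval $\int u^2(1-p)^2\ge\frac12\int u^2p\ge\frac16$, contradicting (5). Since $uu''\le1-p^2$ and $u^4=1+5p^2$ at this zero,
$$u\Theta'=2p(2u^4-5uu'')\ge6p(5p^2-1)>0 .$$
So $\Theta'>0$ at every zero in $[\alpha_1,\alpha_2]$. This is incompatible with $\Theta(\alpha_1)\ge0\ge\Theta(\alpha_2)$. ∎

**Lemma 8.** *In the setting of Lemma 7,*
$$q(a):=\int(a''^2+\omega a^2)\ge0\quad\text{for all }a\in H^2(\mathbb R).$$
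*Consequently $E_2$ has at most one minimizer with $u(s)+s\to0$ at $-\infty$.*

*Proof.* Let $\mathcal H$ be the Hilbert space of $H^2_{loc}$ functions with $\|a\|_{\mathcal H}^2=\int(a''^2+\omega_+a^2)<\infty$. Its reproducing kernel $\Gamma$ is symmetric and grows at most polynomially. We first show that $\Gamma(s,r)>0$ for $s,r\le s_1$.

Fix $r\le s_1$ and put $\psi=\Gamma(\cdot,r)$. Then $\psi''''+\omega_+\psi$ is the Dirac mass at $r$. Since $\psi''\in L^2$, we get $\psi''=(s-r)_+$ for $s\le s_1$, and $\psi'''(s_1+)=1$.

On $(s_1,\infty)$ we have $\psi\in H^4$. The function $\Phi=\psi'\psi''-\psi\psi'''$ satisfies $\Phi'=\psi''^2+\omega\psi^2$ and $\Phi(\infty)=0$. So $\Phi<0$ on $[s_1,\infty)$.

Suppose that $\psi'(s_1)\ge0$. Then $\Phi(s_1)<0$ forces $\psi(s_1)>0$. As long as $\psi'''>0$, the functions $\psi,\psi',\psi''$ stay nonnegative and increase. At a first zero of $\psi'''$ we would have $\Phi\ge0$, so there is no such zero. Thus $\psi$ increases forever, contradicting $\psi\in L^2(s_1,\infty)$.

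Hence $\psi'(s_1)<0$, and by convexity $\psi$ decreases on $(-\infty,s_1]$. Using this twice, with symmetry,
$$\Gamma(s,r)\ge\Gamma(s_1,r)\ge\Gamma(s_1,s_1)>0\qquad(s,r\le s_1).$$

The equation for $u$ gives $u(s)=\int\Gamma(s,r)\omega_-(r)u(r)\,dr$. For $a\in H^2$ put $h=\int\Gamma(\cdot,r)\omega_-(r)a(r)\,dr\in\mathcal H$. Since $\Gamma$ and $u$ are positive on the support of $\omega_-$, Schur's test gives
$$\|h\|_{\mathcal H}^2\le\iint\Gamma(s,r)\,\omega_-(s)\,\omega_-(r)\,a(s)^2\frac{u(r)}{u(s)}\,dr\,ds=\int\omega_-a^2=\langle h,a\rangle_{\mathcal H}.$$
Thus $\|h\|_{\mathcal H}\le\|a\|_{\mathcal H}$ and $\int\omega_-a^2\le\|a\|_{\mathcal H}^2$. This is $q(a)\ge0$.

Now let $u_1,u_2$ be normalized minimizers, with forms $q_1,q_2$. Put $a=u_1-u_2\in H^2$ and $\bar u=(u_1+u_2)/2$. Subtracting the equations and testing with $a$ gives
$$\tfrac12q_1(a)+\tfrac12q_2(a)+\|(\bar ua)'\|^2=0.$$
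So $\bar ua$ is constant, hence zero. Then $a=0$ near $-\infty$, and therefore everywhere. ∎

## 4. Regime I

Throughout this section, $|t_*(x)|\asymp\min(|x|,1)$.

### 4.1. Proof of Theorem 2

We prove the assertions for any admissible sequence.

**Upper bound.** Let $u\in H^2_{loc}$ equal $\sqrt{s_-}$ outside a compact set. In (2) take $B=B_*$ and $A=\sqrt{c\ell}\,u(t_*/(c\ell))$. Then
$$A''=(c\ell)^{-3/2}t_*'^2u''+(c\ell)^{-1/2}t_*''u'.$$
The squared norm of the second term, multiplied by $\mu$, is $O(\ell^4)=o(N)$. In the remaining terms substitute $s=t_*/(c\ell)$. Since $t_*'$ is bounded and $t_*'(0)=c$, dominated convergence gives $J=m_0+(E_1(u)+o(1))N$. By Lemma 6,
$$m\le m_0+(e_1+o(1))N.\tag{6}$$

**The component $B$.** By (2) and (6), the function $r=B'-f(B)$ satisfies $\|r\|\lesssim\ell^{3/2}$. The difference $d=B-B_*$ solves
$$d'=f(B_*+d)-f(B_*)+r,\qquad d(0)=0.$$
Gronwall's inequality gives $|d|\lesssim\ell^{3/2}$ on any fixed interval $[-M,M]$.

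We have $f'(1)<0<f'(0)$. So for large $M$, and as long as $d$ is small, this equation is exponentially contracting forwards on $[M,\infty)$ and backwards on $(-\infty,-M]$. Variation of constants and continuation give
$$\|B-B_*\|_\infty\lesssim\ell^{3/2}.\tag{7}$$

**The component $A$.** Put $u(s)=A(\ell s)/\sqrt{c\ell}$ and $t(s)=(gB(\ell s)^2-1)/(c\ell)$. By (7), $t(s)=t_*(\ell s)/(c\ell)+O(\ell^{1/2})$. Thus $t(s)\to s$ locally uniformly, and $t$ has uniformly bounded oscillation on unit intervals. Moreover,
$$\int\Big(\frac12u''^2+F(t,u)\Big)ds\le\frac{J-m_0}N\le e_1+o(1).$$
Hence $u$ converges, weakly in $H^2_{loc}$ and strongly in $C^1_{loc}$, to a minimizer of $E_1$. Lower semicontinuity also gives the expansion of $m$.

For any $s$, put $k=A_*(\ell s)/\sqrt{c\ell}$. On a unit interval containing $s$, the function $u^2-k^2$ is bounded in $L^2$, uniformly in $s$. Since $(|u|-k)^2\le|u^2-k^2|$, Lemma 5 gives $||A|-A_*|\lesssim\ell^{1/2}$ on $\mathbb R$.

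In particular, for a fixed large $R$, $A$ has no zero on $(-\infty,-R\ell]$, so it is positive there. Therefore
$$u\to U_1,\qquad\|A-A_*\|_\infty\lesssim\ell^{1/2}.\tag{8}$$
The matching lower bound follows from $U_1(0)>0=A_*(0)$.

**Monotonicity.** By (1), (7) and (8), $B''-B_*''\to0$ uniformly, and hence so does $B'-B_*'$. Thus $B'>0$ on any fixed interval $[-M,M]$. Take $M$ large. On $(-\infty,-M]$ we have $gA^2+B^2>1$, so $B''>0$ and $B'>0$.

On $[M,\infty)$, the function $y=1-B$ satisfies
$$y''=B\big((1+B)y-gA^2\big)\le2y.\tag{9}$$
By comparison, $y\ge y(M)e^{-\sqrt2(x-M)}$, and $y(M)\gtrsim1$.

On the same half-line $W$ is as close to $\delta^2$ as we wish. Apply the roughness of exponential dichotomies to $\mu A''''+WA=0$ in the variable $\mu^{-1/4}x$. It gives $|A|\lesssim\ell^{1/2}\exp(-c_0\mu^{-1/4}(x-M))$ for some $c_0>0$. Thus $gA^2<y$, so $y''>0$ and $y'<0$ on $[M,\infty)$. ∎

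### 4.2. Coercivity

**Proposition 9.** *For two admissible sequences in Regime I with the same parameters, eventually*
$$Q(a,b)\gtrsim\mu\|a''\|^2+\int(\ell+|t_*|)a^2+\|b\|_{H^1}^2$$
*for all $(a,b)\in H^2\times H^1$ with $b(0)=0$.*

*Proof.* Put $\Pi=\bar W+2\bar A^2$. By (7) and (8),
$$\Pi=3A_*^2+t_*+O(\ell^{1/2}A_*+\ell).$$
So $\Pi\asymp|t_*|$ for $|x|\ge R\ell$, if $R$ is large. On $|s|\le R$ we have $\Pi(\ell s)/(c\ell)\to3U_1^2+s$ uniformly, and this limit is positive by Lemma 6. Hence $\Pi\asymp\ell+|t_*|$ and $\bar A^2\lesssim\Pi$ on $\mathbb R$.

Completing the square,
$$Q=\int\Big(\mu a''^2+\Pi\Big(a+\frac{2g\bar A\bar B}{\Pi}b\Big)^2+b'^2+Vb^2\Big),$$
where
$$V=g\bar W+\delta^2-\delta^2(g+1)\Sigma+2g^2\bar B^2\,\bar W/\Pi .$$
The function $V$ is uniformly bounded. Define $V_*=\delta^2-3\delta^2(g+1)B_*^2$ for $x<0$, and $V_*=3B_*^2-1$ for $x>0$. Then $V-V_*\to0$ uniformly outside every neighbourhood of $0$. Consequently $\int|V-V_*|b^2=o(1)\|b\|_{H^1}^2$.

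With $k=f'(B_*)$ we have $V_*=(f^2/2)''(B_*)=k'+k^2$. Therefore
$$\int(b'^2+V_*b^2)=\|b'-kb\|^2\gtrsim\|b\|_{H^1}^2.$$
The last inequality follows by variation of constants from $b(0)=0$, because $k(-\infty)>0>k(+\infty)$. Finally, $\bar A^2\lesssim\Pi$ lets us recover $\int\Pi a^2$ from the completed square. ∎

## 5. Regime II

Here $\eta\to0$, $\delta^2=\eta^4/\mu$, and $\lambda:=\ell^{-2}=\eta^2/\mu\to0$. In this section all functions, derivatives and norms are taken in the variable $s=x/\ell$. Put
$$u=\frac A\eta,\qquad v=\frac{1-gB^2}{\eta^2}\ge-\lambda,\qquad w=\frac W{\delta^2},\qquad G=gw+1-(g+1)B^2.$$
A wall satisfies
$$u''''=-wu,\qquad B''=\eta^2BG,\qquad\lambda w=u^2-v.\tag{10}$$
Define $\varphi=\ell f(B)/\eta^2$ and $r=B'/\eta^2-\varphi$. Then $v'=-2gB(\varphi+r)$, and
$$\varphi=B\sqrt{v+\lambda B^2/2}\ \text{ if }v\ge0,\qquad0\le\varphi\lesssim\sqrt\lambda\ \text{ if }v\le0.\tag{11}$$
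Identity (2) becomes
$$\frac{J-m_0}N=\int\mathcal E\,ds,\qquad\mathcal E=\frac12u''^2+\frac12r^2+\frac1\lambda F(-v,u).$$

### 5.1. Proof of Theorem 3

Again we treat any admissible sequence.

**Step 1: upper bound.** For $U\in\mathcal U$ of finite energy, take the test pair $A=\tanh(\eta U)$, $B=\operatorname{sech}(\eta U)$. Since $A^2+B^2=1$ and $\int ABB'=\frac13$,
$$\frac{J-\delta/3}N=\frac12\int\Big((B^2U''-2\eta AB^2U'^2)^2+\frac{A^2B^2}{\eta^2}(1+U')^2\Big)\le E_2(U)+o(1).$$
Here we used $|A|\le\eta|U|$ and $\|\eta B^2U'^2\|^2=O(\eta)$. Direct integration gives $m_0=\delta/3+O(\delta^3)=\delta/3+o(N)$. Hence admissible sequences satisfy
$$\int\mathcal E\le e_2+o(1).\tag{12}$$
In particular $\|u''\|+\|r\|\lesssim1$ and $\|u^2-v_+\|\lesssim\sqrt\lambda$.

**Step 2: the left side.** Where $B<\beta$, write $B=\beta\operatorname{sech}(\eta z)$ with $z<0$. Then $v=\eta^{-2}\tanh^2(\eta z)+O(\lambda)$. The normalization says that $z=s$ at $s=-1/\eta$.

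As long as $|z-s|\le1$ and $-1/\eta\le s\le-2$, we have
$$v>0,\qquad\varphi=B|\tanh\eta z|/\eta\gtrsim|s|,\qquad z'=1+r/\varphi.$$
Cauchy–Schwarz and continuation give, for a fixed large $R$,
$$|z-s|\lesssim|s|^{-1/2}\quad\text{on }[-1/\eta,-R].\tag{13}$$

For $y=\eta s\le-1$ we use the equation $dB/dy=f(B)/\delta+\eta r$. Its forcing term is $O(\eta^{3/2})$ in $L^2(dy)$. The function $f'/\delta$ is bounded below by a positive constant on $[0,0.7]$, and $\operatorname{sech}1<0.65$. Backward contraction, as in the proof of (7), gives $|B-\beta\operatorname{sech}y|\lesssim\eta^{3/2}$ for $y\le-1$. Together with (13), this yields
$$v\gtrsim\min(s^2,\eta^{-2})\quad\text{for }s\le-R.\tag{14}$$

**Step 3: the right side.** Let $NT(s)$ be the part of the integral $J$ over $x>\ell s$. The function $T$ is nonincreasing. Completing the square as in (2),
$$T(s)=\frac1N\int_{B(s)}^1f+\int_s^\infty\mathcal E.$$
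In the variable $v$, the first term is $\int_{-\lambda}^{v(s)}\varphi/(2gB)\,dv$. So (11) gives
$$v_+(s)^{3/2}\lesssim T(s)\lesssim(v_+(s)+\lambda)^{3/2}+\int_s^\infty\mathcal E.\tag{15}$$
Since $v(-R)\lesssim1$, we get $T\lesssim1$ and $v\lesssim1$ on $[-R,\infty)$. The definition of $J$ then gives
$$B=1+O(\eta^2)\ \text{ on }[-R,\infty),\qquad\|B'/\eta^2\|_{L^2(-R,\infty)}+\|u\|_{L^2(-R,\infty)}\lesssim1.\tag{16}$$
With Step 2, this proves that $B-\operatorname{sech}(\eta s_-)\to0$ uniformly.

By (11), $|(\sqrt{1+v_+})'|\lesssim1+|r|$. So $\sqrt{v_+}$ has uniformly bounded oscillation on unit intervals, and Lemma 5 gives
$$|u'|+\big||u|-\sqrt{v_+}\big|\lesssim1\quad\text{on }\mathbb R.\tag{17}$$
In particular $A^2+B^2\asymp1$. After enlarging $R$, (14), (17) and $A(-\infty)=1$ give
$$u\gtrsim\min(|s|,\eta^{-1})\quad\text{for }s\le-R.\tag{18}$$

**Step 4: the corner layer.** Along a subsequence, $u\to U$ weakly in $H^2_{loc}$ and strongly in $C^1_{loc}$. Also $v\to U^2$, weakly in $H^1_{loc}$ and locally uniformly. Thus $r\rightharpoonup-(UU'+|U|)$ in $L^2_{loc}$.

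By (12), (13), (16) and (18), $U\in\mathcal U$ and $U+s\to0$ at $-\infty$. The difference $(UU'+|U|)^2-U^2(1+U')^2$ is the derivative of $\frac43U_-^3$, which vanishes at both ends. Hence
$$e_2\le E_2(U)\le\liminf\int\mathcal E\le e_2 .$$
So $E_2$ has a minimizer $U=U_2$, which is unique by Lemma 8. The expansion of $m$ follows.

Equality in this chain also shows that no part of $\int\mathcal E$ escapes to infinity. By (15),
$$\lim_{S\to\infty}\limsup T(S)=0,\tag{19}$$
where the upper limit is taken along the sequence.

**Step 5: uniform bounds on $w$.** From (10),
$$\lambda w''=(u^2)''+2g\big(B'^2/\eta^2+B^2G\big).\tag{20}$$
One more differentiation gives
$$-\lambda w'''+2g^2B^2w'+2uu'''=-6u'u''+\rho,\qquad|\rho|\lesssim|B'|(1+|w|).$$
Multiply by $w'$ and integrate. Since $u''''=-wu$, integration by parts gives
$$\int uu'''w'=\|uw\|^2+\int u''^2w+\int u'u''w'.$$
Therefore
$$Y^2:=\lambda\|w''\|^2+2g^2\|Bw'\|^2+2\|uw\|^2=\int(\rho-8u'u'')w'-2\int u''^2w .$$
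We have $\|B'\|^2\le2\ell J\lesssim\eta$. With (12) and (17), this yields
$$Y^2\lesssim(1+\sqrt\eta\,\|w\|_\infty)\|w'\|+\|w\|_\infty.\tag{21}$$

Next, $A=\eta u$ is bounded and $\eta=\sqrt{\mu\lambda}$. Hence
$$\|Aw'\|^2=-\int(A^2ww''+2AA'ww')\lesssim\eta\|uw\|\|w''\|+\eta^2\|uw\|\|w'\|\lesssim Y^2+\eta^2\|w'\|^2.$$
Since $A^2+B^2\gtrsim1$, it follows that $\|w'\|\lesssim Y$.

Every unit interval in $(-\infty,-R]$ contains a point where $|w|\lesssim Y$, by (18). Every unit interval in $[-R,\infty)$ contains a point where $|w|\lesssim1$. To see this, test $BG=(B'/\eta^2)'$ against a nonnegative bump function and use (16).

So $\|w\|_\infty\lesssim1+Y$, and (21) becomes $Y^2\lesssim1+Y+\sqrt\eta\,Y^2$. We conclude that
$$\|w\|_\infty+\|w'\|+\|uw\|\lesssim1.\tag{22}$$

**Step 6: convergence of $w$.** By (22), the functions $w$ are bounded and uniformly equicontinuous. Passing to the limit in (20) in distributions identifies their local uniform limit as $\omega=1-\frac12(U_2^2)''$.

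On $(-\infty,-S]$, (18) and (22) make the $L^2$ norm of $w$ small when $S$ is large. By equicontinuity, its supremum is small too.

On $[S,\infty)$ we have $(B'/\eta^2)'=w-1+o(1)$ uniformly, and $\|B'/\eta^2\|_{L^2(S,\infty)}^2\le2T(S)$. If $|w-1|\ge\theta>0$ somewhere on this half-line, equicontinuity and a bump function give $T(S)\ge c_\theta>0$. By (19) this is impossible for large $S$. Therefore
$$\|w-\omega\|_\infty\to0.\tag{23}$$

Finally,
$$\frac{A^2+B^2-1}{g-1}=w-B^2=\omega-\operatorname{sech}^2(\eta s_-)+o(1)$$
uniformly. Since $\omega(-\infty)=0$, the supremum of the absolute value tends to $\|1-\omega\|_\infty=K$. We have $K>1$ because $\omega$ takes negative values. ∎

### 5.2. Coercivity

Write a perturbation of $(A,B)$ as $(\eta a(s),\eta^2b(s))$, and put $\zeta=\bar ua+g\bar Bb$. Then
$$\frac QN=\int\Big(a''^2+\bar wa^2+b'^2+\eta^2\big(g\bar w+1-(g+1)\Sigma\big)b^2+\frac2\lambda\zeta^2\Big)ds.$$

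**Proposition 10.** *For two admissible sequences in Regime II with the same parameters, eventually*
$$Q/N\gtrsim\|a\|_{H^2}^2+\|b'\|^2+\eta^2\|b\|^2+\lambda^{-1}\|\zeta\|^2$$
*for all $(a,b)\in H^2\times H^1$ with $b(-1/\eta)=0$.*

*Proof.* Suppose not. Then, along a subsequence, there are such pairs $(a,b)$ for which the right side equals $1$ and $\limsup Q/N\le0$.

Put $\tilde b(y)=\sqrt\eta\,b(y/\eta)$. Then $\|\tilde b\|_{H^1}^2=\|b'\|^2+\eta^2\|b\|^2$ and $\tilde b(-1)=0$. By (16) and (17), $b=(\zeta-\bar ua)/(g\bar B)$ is bounded in $L^2(0,\infty)$. Hence $\tilde b\to0$ in $L^2(0,\infty)$, and so $\tilde b(0)\to0$.

The coefficient $g\bar w+1-(g+1)\Sigma$ is bounded. By (23) and the convergence of $B$, it tends to $1-6\operatorname{sech}^2y$ uniformly on $y\le-y_0$, for each $y_0>0$. Therefore
$$\frac QN=q(a)+\int_{-\infty}^0\big(\tilde b'^2+(1-6\operatorname{sech}^2y)\tilde b^2\big)dy+\int_0^\infty\tilde b'^2dy+\frac2\lambda\|\zeta\|^2+o(1).$$

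Consider the Dirichlet operator $-\partial_y^2+1-6\operatorname{sech}^2y$ on $(-\infty,0)$. Its essential spectrum is $[1,\infty)$, and it has the positive null function $-\operatorname{sech}y\tanh y$. So $0$ is its lowest eigenvalue, and is simple and isolated. The null function does not vanish at $-1$. Hence the form of this operator is $H^1$-coercive on functions vanishing at $0$ and $-1$.

Since $\tilde b(0)\to0$, we obtain for some $c_0>0$
$$Q/N\ge q(a)+c_0\|\tilde b\|_{H^1}^2+2\lambda^{-1}\|\zeta\|^2-o(1).$$
By Lemma 8, $q\ge0$. So $q(a)$, $\|b'\|$, $\eta\|b\|$ and $\lambda^{-1/2}\|\zeta\|$ all tend to $0$.

It remains to show that $a\to0$ in $H^2$. Since $\|b'\|\to0$ and $b$ is bounded in $L^2(0,\infty)$, we have $b\to0$ locally uniformly. Then $\bar ua\to0$ in $L^2_{loc}$. The zeros of $U_2$ are isolated, so $a\to0$ weakly in $H^2$ and locally uniformly.

The function $\omega-\mathbf 1_{s>0}$ is bounded and vanishes at $\pm\infty$. Hence
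$$\|a''\|^2+\|a\|_{L^2(0,\infty)}^2=q(a)+o(1)\to0.$$
On $(-\infty,-R]$, (18) gives $|a|\lesssim|\zeta|+|b|/|s|+\eta|b|$. By Hardy's inequality,
$$\|a\|_{L^2(-\infty,-R)}\lesssim\|\zeta\|+\|b'\|+|b(-R)|+\eta\|b\|\to0.$$
Thus $\|a\|_{H^2}\to0$, contradicting the normalization. ∎

## 6. Proof of Theorem 1

**(a)** A minimal wall exists by [1]. If no $\gamma$ worked, there would be two admissible sequences with the same parameters whose members are not translates of each other. By the normalization, $B_1-B_2$ vanishes at $x=0$ in Regime I and at $x=-1/\delta$ in Regime II. Identity (3) and Proposition 9 or 10 then force the two walls to coincide, a contradiction.

**(b)** Apply the propositions with both walls equal to the minimal one. In the original variables, on a subspace of codimension one of the form domain,
$$Q(a,b)\gtrsim\ell\,(\|a\|^2+\|b\|^2)\ \text{ in Regime I},\qquad Q(a,b)\gtrsim\delta^2(\|a\|^2+\|b\|^2)\ \text{ in Regime II}.$$
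Since $L\ge0$ and $L(A',B')=0$, the min–max principle gives the simplicity of the kernel and the lower bounds on $\Lambda$.

In Regime II, the essential spectrum gives $\Lambda\le\delta^2$. In Regime I, use the test pairs $(a(x/\ell),0)$ with $a$ in a fixed two-dimensional subspace of $C_c^\infty$. Their Rayleigh quotients are $O(\ell)$, so $\Lambda\lesssim\ell$.

**(c)** Enlarge the compact parameter set slightly, so that (a) holds near the given parameters. Let $Z_0$ be the minimal wall, and let $\mathcal F(Z;\mu,g)$ be the $L^2$ gradient of $J$. Consider
$$\mathcal F(Z_0+Z;\mu,g)+\sigma Z_0'=0,\qquad Z\in H^4\times H^2,\quad Z\perp Z_0',\quad\sigma\in\mathbb R.$$
By (b), the derivative in $(Z,\sigma)$ is an isomorphism onto $L^2\times L^2$. The analytic implicit function theorem gives a local branch. Pairing the equation with $(Z_0+Z)'$ gives $\sigma=0$.

Along this branch, $B>0$ on $[-M,\infty)$ by uniform closeness to $Z_0$. For large $M$, also $B>0$ on $(-\infty,-M]$ by the maximum principle, since $gA^2+B^2>1$ there. So the branch consists of walls.

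Their energy is continuous in $(\mu,g)$. So is $m$, which is a finite infimum of affine functions of $(\mu,g)$ on an open convex set. By (a), nearby walls on the branch are minimal. ∎

## 7. Proof of Proposition 4

Put $\kappa=((g-1)/(4\mu))^{1/4}$. The hypothesis is equivalent to $1-8\kappa^2-8\kappa^4>0$. In particular $4\kappa^2<2$.

The nonzero decaying function $A$ solves $\mu A''''+WA=0$, and $W\to g-1$ exponentially at $+\infty$. Levinson's theorem gives
$$A=\operatorname{Re}\big(Ce^{(-1+i)\kappa x}\big)+o(e^{-\kappa x}),\qquad C\ne0.$$
By the equation in (9) and comparison, $y=1-B=O(e^{-2\kappa x})$. Hence
$$y''-2y=-\frac g2\Big(|C|^2e^{-2\kappa x}+\operatorname{Re}\big(C^2e^{2(-1+i)\kappa x}\big)\Big)+o(e^{-2\kappa x}).$$
Variation of constants gives, for some phase $\theta$,
$$B'=\frac{g\kappa|C|^2}2e^{-2\kappa x}\left(\frac1{1-2\kappa^2}+\frac{\sqrt2\cos(2\kappa x+\theta)}{\sqrt{1+16\kappa^4}}+o(1)\right).$$
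The amplitude of the oscillating term exceeds the constant term exactly when $2(1-2\kappa^2)^2>1+16\kappa^4$. This is the hypothesis. ∎
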